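\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{observation}{Remark}[section]
\newtheorem{lemma}[observation]{Lemma}
\newtheorem{theorem}[observation]{Theorem}
\newtheorem{definition}[observation]{Definition}
\newtheorem{remark}[observation]{Remark}
\newtheorem{proposition}[observation]{Proposition}
\newtheorem{corollary}[observation]{Corollary}
\newenvironment{proof}{\noindent{\sc Proof:} }{\hfill$\Box$\vskip 10pt}

\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\Euc}{\mathsf{Euc}}
\newcommand{\Df}{\mathsf D}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
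\newcommand{\lol}{\multimap}

\title{Tangent storage categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tangent categories are an abstract setting for differential geometry, in which differential bundles play the part of vector bundles. The axioms give these bundles no tensor product, no dual, and no storage modality. Over a one-point base the missing structure is understood: Blute, Cockett and Seely recovered it from the classification of linear maps, and Garner and Lemay showed that it can always be adjoined.

This paper treats an arbitrary base. Every small tangent category embeds fully in a topos which carries an indexed model of intuitionistic differential linear logic, with dependent sums and products. The model contains all the original differential bundles and has the same linear maps between them. Neither negatives nor a line object are assumed.

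For geometry one also wants the new bundles to be differential bundles in a tangent category. We call the resulting structure a tangent storage category. We prove that every small tangent category with negatives embeds fully in a closed one, in such a way that every bundle which locally has a connection acquires tensor products, duals and storage.

The hypothesis cannot be dropped: there are differential bundles which admit storage in no faithful extension. For the bundles of coherent sheaves on complex varieties, it is exactly the condition for a closed extension to exist.
\end{abstract}

\section{Introduction}

Linear logic rests on the idea that an arbitrary map from $A$ to $B$ is a linear map from a second object $S(A)$ to $B$ \cite{Girard}. Ehrhard and Regnier \cite{ER} brought differentiation into this picture, and Blute, Cockett and Seely axiomatized its two sides. Tensor differential categories \cite{BCS06} describe the linear maps, and Cartesian differential categories \cite{BCS09} describe the smooth ones. In \cite{BCS15} they explained when the smooth side gives back the linear side. If the linear maps of a Cartesian differential category are strongly and persistently classified, and linear idempotents split, then the linear maps form a tensor differential storage category. They asked whether every Cartesian differential category lies fully inside the coKleisli category of a tensor differential category, and Garner and Lemay \cite{GL} proved that every small one does.

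One reason given in \cite{BCS15} for wanting this passage is that differential geometry uses it constantly, for instance in treating forms as maps out of tensor products. However, the objects of a Cartesian differential category are flat, while the tensors of geometry live in bundles over a curved base. The abstract setting for such bundles is a tangent category \cite{Rosicky,CC14}. Its differential bundles \cite{CC18} can be summed, pulled back and differentiated, but the axioms do not allow them to be tensored or dualized. In particular there are no cotangent bundles. Garner's embedding theorem \cite{Garner} adjoins function spaces to a tangent category, but does not address this linear structure. The same gap has been felt in logic. Dabrowski and Kerjean \cite{DK} observe that differential linear logic has dealt with linear spaces and not with manifolds, and Koleilat \cite{Koleilat} proposes that models of a dependent differential linear logic be sought among tangent categories.

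So we ask whether a tangent category can be enlarged until its differential bundles have storage. The question has two readings. In the \emph{indexed} reading one wants a model of differential linear logic over each base, stable under change of base, which contains the given bundles. In the \emph{geometric} reading one also wants the new objects to be differential bundles in a tangent category, so that their total spaces can be differentiated in turn. Over a point the distinction is invisible. Over a general base the two readings have different answers.

The indexed question always has a positive answer (Theorem \ref{indexed}). The fibre over the point returns the theorem of Garner and Lemay. The geometric question has a negative answer in general (Theorem \ref{no-storage}), so the direct analogue of their theorem for tangent categories is false. What repairs it is a connection. Our main result, Theorem \ref{main}, gives a positive answer, in the presence of negatives, for all bundles which locally have a connection. This includes the vector bundles on smooth manifolds, complex manifolds and schemes. It follows that tensors, duals and distributions may be used freely in arguments about such bundles: any map between the original objects which is built with their help was there already. Theorem \ref{varieties} shows that the hypothesis is exactly right for varieties. We do not have an intrinsic necessary and sufficient condition in an arbitrary tangent category.

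Several ingredients come from earlier work. We rely on Leung's description of tangent structure by Weil algebras \cite{Leung}, and our presheaves are a variant of those behind Garner's embedding. Euclidean modules belong to synthetic differential geometry \cite{Kock}, where Cockett and Cruttwell \cite{CC18} compared them with differential bundles. Connections as infinitesimal transport go back to Kock and Reyes \cite{KR}. For distributions as free linear objects see \cite{Kock12}, and for indexed models of linear logic see \cite{Vakar}. We also recall conference talks on work of MacAdam, Gallagher and Lucyshyn-Wright, proposing that the systems of linear maps of \cite{BCS15} be made fibrational so that differential bundles model a dependent linear logic. We know of no published account, and claim no priority for that idea or for the method of Section \ref{topos}. The contribution here is the two embedding theorems for arbitrary tangent categories, and the obstructions which separate them.

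Section \ref{topos} builds storage in a topos with a rig, and Section \ref{embedding} attaches such a topos to a tangent category. Section \ref{tsc} proves the main theorem, and Section \ref{obstructions} gives the obstructions. Composites of maps are written in diagrammatic order, as in \cite{BCS15}, while maps are applied to elements in the usual way. Calculations with elements take place in the internal logic of a topos.

\section{Storage in a topos}\label{topos}

Throughout this section $\cP$ is a Grothendieck topos and $R$ is a commutative rig in $\cP$. We single out the $R$-modules on which derivatives can be taken. We then show that they have storage, and that the storage is unaffected by change of base.

\subsection{Euclidean bundles}

Put
\[ D(n)=\{(d_1,\dots,d_n)\in R^n \mid d_id_j=0 \mbox{ for all } i,j\}, \qquad D=D(1). \]
A {\bf bundle} over $\Gamma$ is an $R$-module $V$ in $\cP/\Gamma$. Its fibres are written $V_m$, and ``linear'' means $R$-linear on each fibre.

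\begin{definition}
A bundle $V$ is {\bf Euclidean} in case, for each $n$, every map $D(n)\to V_m$ has the form $d\mapsto a+\sum_i d_ib_i$ for unique $a,b_1,\dots,b_n\in V_m$. The Euclidean bundles over $\Gamma$ and their linear maps form the category $\Euc(\Gamma)$.
\end{definition}

The uniqueness lets us compare coefficients of $d$, even though we cannot subtract.

\begin{lemma}\label{derivative}
Let $f\colon V\to V'$ be any map over $\Gamma$ between Euclidean bundles.
\begin{enumerate}[(i)]
\item There is a unique map $\Df[f]$ with $f(x+dv)=f(x)+d\,\Df[f](v,x)$ for all $d\in D$, and it is linear in $v$.
\item The map $f$ is linear if and only if $f(dv)=d\,f(v)$ for all $d\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence and uniqueness in (i) are the case $n=1$ of the definition. Replacing $d$ by $dr$ gives $\Df[f](rv,x)=r\,\Df[f](v,x)$. On $D(2)$ we have
\[ f(x+d_1v+d_2w)=f(x)+d_1\Df[f](v,x)+d_2\Df[f](w,x), \]
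since the coefficients can be read off on the two axes. Setting $d_1=d_2$ gives additivity. For (ii), the stated condition gives $f(0)=0$ and hence $f(v)=\Df[f](v,0)$. The converse is clear.
\end{proof}

\subsection{Classification}

\begin{proposition}\label{classification}~
\begin{enumerate}[(i)]
\item $\Euc(\Gamma)$ is a locally presentable symmetric monoidal closed category with finite biproducts. The forgetful functor to $\cP/\Gamma$ has a left adjoint $S$, which takes finite products to tensor products.
\item For $f\colon\Gamma'\to\Gamma$, substitution $f^*\colon\Euc(\Gamma)\to\Euc(\Gamma')$ preserves biproducts, the monoidal structure, $\lol$ and $S$. It has adjoints $\Sigma_f\dashv f^*\dashv\Pi_f$ which satisfy the Beck--Chevalley condition.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The category of all bundles over $\Gamma$ is locally presentable and symmetric monoidal closed, with finite biproducts. The free module functor $R[-]$ is strong monoidal. Let $\omega_n\colon R[D(n)]\to R^{n+1}$ send the generator $d$ to $(1,d_1,\dots,d_n)$. A bundle $V$ is Euclidean just when each $\omega_n\lol V$ is invertible. Equivalently, $V$ is orthogonal to the maps $\omega_n\ox R[Y]$, with $Y$ in a generating set of $\cP/\Gamma$. So $\Euc(\Gamma)$ is reflective and locally presentable \cite{AR}.

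As $\omega_n\lol(U\lol V)\cong U\lol(\omega_n\lol V)$, the bundle $U\lol V$ is Euclidean whenever $V$ is. Day's reflection theorem \cite{Day} now makes $\Euc(\Gamma)$ symmetric monoidal closed, with the same homs and with a strong monoidal reflection. Let $S$ be $R[-]$ followed by the reflection.

(ii) Substitution between slices of $\cP$ preserves limits, colimits and exponentials. It therefore preserves Euclidean bundles, free modules, and tensor products and homs of modules. Its right adjoint $\Pi_f$ forms products of fibres, and a product of Euclidean modules is Euclidean. Thus the adjunction restricts to Euclidean bundles. Since $\Pi_f$ commutes with their inclusion among all bundles, $f^*$ commutes with the reflection, and so with $S$ and the monoidal structure.

The restricted functor $f^*$ preserves limits and colimits, so it has a left adjoint $\Sigma_f$ by local presentability. The Beck--Chevalley condition for $\Pi$ is inherited from $\cP$, and that for $\Sigma$ follows by taking left adjoints.
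\end{proof}

Write $\varphi\colon Y\to S(Y)$ for the unit. By (ii), the universal properties of $\varphi$ and of the bilinear map $(v,w)\mapsto v\ox w$ survive every substitution, so they may be used internally. They are also \emph{persistent} in the sense of \cite{BCS15}: linearity in a further argument $U$ is not lost on extending a map. Indeed, a map to $V$ which is linear in $U$ is a map to the Euclidean bundle $U\lol V$.

\subsection{The deriving transformation}

The monoidal adjunction of Proposition \ref{classification} makes $S$ a storage modality on $\Euc(\Gamma)$, that is, a coalgebra modality with the Seely isomorphisms \cite{Benton,BCS15}. Its structure maps are the linear maps determined by
\[ \epsilon(\varphi x)=x,\qquad \delta(\varphi x)=\varphi(\varphi x),\qquad \Delta(\varphi x)=\varphi x\ox\varphi x,\qquad e(\varphi x)=1 . \]
A {\bf tensor differential storage category} has, besides such a modality, a natural transformation $\partial\colon A\ox S(A)\to S(A)$ satisfying:
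\begin{enumerate}[{\bf [d.1]}]
\item $\partial e=0$;
\item $\partial\epsilon=1\ox e$;
\item $\partial\Delta=(1\ox\Delta)(\partial\ox1)+(1\ox\Delta)(c_\ox\ox1)(1\ox\partial)$;
\item $\partial\delta=(1\ox\Delta)(\partial\ox\delta)\partial$;
\item $(1\ox\partial)\partial=(c_\ox\ox1)(1\ox\partial)\partial$.
\end{enumerate}

\begin{theorem}\label{euclid}
Each $\Euc(\Gamma)$ is a closed tensor differential storage category, and substitution preserves all of this structure. The coKleisli category consists of the Euclidean bundles and all maps over $\Gamma$, with the differential $\Df[-]$.
\end{theorem}

\begin{proof}
As $\Df[\varphi](v,x)$ is linear in $v$, there is a unique linear map $\partial$ with
\begin{equation}\label{partial}
\varphi(x+dv)=\varphi x+d\,\partial(v\ox\varphi x).
\end{equation}
This equation is stable under substitution. Each axiom need only be tested on the elements $v\ox\varphi x$, or $w\ox v\ox\varphi x$ in the last case.

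Put $u=\partial(v\ox\varphi x)$. Apply in turn $e$, $\epsilon$, $\Delta$, $\delta$, and $S(f)$ for linear $f$, to (\ref{partial}). The left side becomes, respectively,
\begin{gather*}
1,\qquad x+dv,\qquad (\varphi x+du)\ox(\varphi x+du)=\varphi x\ox\varphi x+d\,(u\ox\varphi x+\varphi x\ox u),\\
\varphi(\varphi x+du)=\varphi\varphi x+d\,\partial(u\ox\varphi\varphi x),\qquad \varphi(fx+d\,fv).
\end{gather*}
Comparing coefficients of $d$ gives {\bf [d.1]}--{\bf [d.4]} and naturality. For $d,d'\in D$, two uses of (\ref{partial}) give
\[ \varphi(x+dv+d'w)=\varphi x+d\,\partial(v\ox\varphi x)+d'\,\partial(w\ox\varphi x)+dd'\,\partial(w\ox\partial(v\ox\varphi x)). \]
Expanding in the other order and comparing coefficients of $dd'$ gives {\bf [d.5]}.

Finally, an arbitrary map $f$ is $\varphi f^\sharp$ for a unique linear $f^\sharp$. Applying $f^\sharp$ to (\ref{partial}) shows that its derivative in the coKleisli category is $\Df[f]$.
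\end{proof}

\section{The topos of a tangent category}\label{embedding}

To use Theorem \ref{euclid} we need a topos and a rig, and a tangent category comes with neither. The rig will be made from the Weil algebras which govern the tangent structure. The main point to check is that the lift of a differential bundle already contains an action of this rig.

\subsection{Weil algebras and microlinear objects}

Let $W_n=\N[x_1,\dots,x_n]/(x_ix_j)_{i,j}$. Let $\cW$ be the category of finite tensor products of these rigs, with all rig homomorphisms. The tensor product is the coproduct of $\cW$. The {\bf Weil limits} are the following cones, and their tensor products with any object of $\cW$:
\begin{itemize}
\item $W_n$, as the $n$-fold fibre power of $W_1$ over $\N$;
\item the equalizer $W_2\to W_1\ox W_1\rightrightarrows W_1$. Here $x_1\mapsto x\ox x$ and $x_2\mapsto1\ox x$; one of the parallel maps kills only $1\ox x$, and the other kills both generators.
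\end{itemize}
We use Leung's theorem \cite{Leung} in the form given in \cite{Garner}. A tangent structure on $\X$ amounts to a strong monoidal functor $W\mapsto T_W$ from $\cW$ to the endofunctors of $\X$ which takes Weil limits to pointwise limits. A tangent functor amounts to a functor which commutes with the $T_W$ up to coherent isomorphism. The tangent bundle functor is $T=T_{W_1}$, and its structure maps $p,0,+,\ell,c$ come from the evident homomorphisms. We say that $\X$ has {\bf negatives} when each $p\colon TM\to M$ is a group under $+$.

A {\bf $T$-limit} is a limit preserved by every $T^n$. It is then preserved by every $T_W$. This follows by induction on the factors of $W$, because $T_{W_n\ox A}$ is a fibre power of $T_AT$ over $T_A$.

A {\bf differential bundle} \cite{CC18} is a commutative monoid $q\colon E\to M$ over $M$, whose fibre powers are $T$-limits, with a lift $\lambda\colon E\to TE$ such that:
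\begin{itemize}
\item $\lambda$ is an additive bundle map to $T(q)$ over $0\colon M\to TM$, and to $p_E$ over the zero section;
\item $\lambda\ell=\lambda T(\lambda)$;
\item the map $(a,b)\mapsto 0(a)+\lambda(b)$, with the sum formed in $T(q)$, exhibits $E\x_ME$ as the $T$-pullback of $T(q)$ along $0$.
\end{itemize}
A bundle map is {\bf linear} when it commutes with the lifts. Tangent bundles are differential bundles, with lift $\ell$. A {\bf differential object} is a differential bundle over a terminal object which is a $T$-limit.

Now let $\cP$ and $R$ be as in Section \ref{topos}, and let $D_W$ be the object of rig homomorphisms $W\to R$. Then $D_{W_n}=D(n)$ and $D_{W\ox A}=D_W\x D_A$. An object $M$ is {\bf microlinear} when $W\mapsto M^{D_W}$ takes Weil limits to limits. It is enough to test the two untensored kinds of cone.

\begin{lemma}\label{micro}~
\begin{enumerate}[(i)]
\item The microlinear objects form a complete Cartesian closed tangent category, with $T_WM=M^{D_W}$, in which all limits are $T$-limits.
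\item The fibres of a Euclidean bundle are microlinear.
\item A Euclidean bundle with microlinear base and total space is a differential bundle, with $\lambda(v)(d)=dv$. For such bundles the two meanings of ``linear'' agree.
\end{enumerate}
\end{lemma}

\begin{proof}
Microlinear objects are closed under limits and under $(-)^Y$ for every $Y$, so (i) follows from Leung's theorem.

For (ii), the condition on $D(n)$ is immediate. A map from $D\x D$ is uniquely of the form $a+db+d'b'+dd'b''$. It lies in the equalizer just when $b=0$, that is, just when it comes from $D(2)$.

In (iii), the equations for $\lambda$ follow from the module laws. The pullback condition is the Euclidean condition for $n=1$. The last claim is Lemma \ref{derivative}(ii).
\end{proof}

Concretely, tangent vectors $t_1,t_2\colon D\to M$ at one point are added by extending them from the axes to a map $D(2)\to M$, and restricting to the diagonal.

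\subsection{The embedding}

Let $\X$ be a small tangent category. To give ``locally'' a meaning, we allow $\X$ to carry an {\bf \'etale coverage}. By this we mean a subcanonical pretopology such that $T_WU\cong U\x_ZT_WZ$ canonically, for each $W$ and each member $U\to Z$ of a cover. Open covers of manifolds or of schemes are examples. Every tangent category has the trivial example, consisting of the isomorphisms.

Each $W$ is a commutative monoid in $(\cW,\ox)$, so $T_W$ is a monad. A homomorphism $\alpha\colon W'\to W$ gives a monad morphism, and hence a functor $\alpha_*$ between the Kleisli categories. Let $\DD$ be the associated total category:
\begin{description}
\item[Objects:] pairs $(Z,W)$ with $Z\in\X$ and $W\in\cW$;
\item[Maps:] $(z,\alpha)\colon(Z,W)\to(Z',W')$, where $z\colon Z\to T_WZ'$ and $\alpha\colon W'\to W$;
\item[Composition:] to follow $(z,\alpha)$ by $(z',\alpha')$, compose $z$ with $\alpha_*z'$ in the Kleisli category of $T_W$, and compose the two homomorphisms.
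\end{description}
Define presheaves on $\DD$ by
\[ yM(Z,W)=\X(Z,T_WM),\qquad R_0(Z,W)=W . \]
Since $\N$ is initial in $\cW$, the presheaf $yM$ is represented by $(M,\N)$. Thus $y$ is full and faithful.

For the rig $R_0$ we have $D_A(Z,W)=\cW(A,W)$. The presheaf represented by $(Z,W)$ is therefore $yZ\x D_W$, and for every presheaf $Y$
\begin{equation}\label{shift}
Y^{D_A}(Z,W)=Y(Z,W\ox A).
\end{equation}

Declare $\{(U_i,W)\to(Z,W)\}$ to be a cover whenever $\{U_i\to Z\}$ is one. These covers are stable. Indeed, given $(z,\alpha)\colon(Z',W')\to(Z,W)$, pull $\{U_i\}$ back along $Z'\to T_{W'}Z\to Z$. On the $i$th piece, $z$ factors through $T_{W'}U_i=U_i\x_ZT_{W'}Z$. Each $yM$ is a sheaf, because each $\X(-,T_WM)$ is one.

Let $\cP$ be the topos of sheaves, let $R$ be the sheafification of $R_0$, and let $\cE$ be the tangent category of microlinear objects of $\cP$. Sheafification is left exact, so it takes the objects $D_W$ of $R_0$ to those of $R$. For a sheaf $Y$, the exponential $Y^{D_W}$ is consequently the same in both toposes. Likewise an $R_0$-module structure on a sheaf is the same as an $R$-module structure. So microlinearity and the Euclidean condition may be checked in presheaves.

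\begin{proposition}\label{yoneda}
The functor $y\colon\X\to\cE$ is a full and faithful tangent functor which preserves $T$-limits.
\end{proposition}

\begin{proof}
The identity of $T_AM$ is a map $(T_AM,A)\to(M,\N)$ of $\DD$, and thus a map $y(T_AM)\x D_A\to yM$. By (\ref{shift}) and the unit laws, its transpose $y(T_AM)\to(yM)^{D_A}$ is given at $(Z,W)$ by the structural isomorphism
\[ \X(Z,T_WT_AM)\cong\X(Z,T_{W\ox A}M). \]
These isomorphisms are natural in $M$ and $A$, and coherent for $\ox$. The right side takes Weil limits in $A$ to limits, so $yM$ is microlinear and $y$ is a tangent functor. It preserves $T$-limits because each $T_W$ does.
\end{proof}

\subsection{Differential bundles}

\begin{proposition}\label{bundles}
Every differential bundle $q\colon E\to M$ in $\cE$ is Euclidean for a unique $R$-action with $dv=\lambda(v)(d)$.
\end{proposition}

\begin{proof}
We work in presheaves, and write $d*v=\lambda(v)(d)$. The axioms of a differential bundle say that $d*-$ is an additive endomorphism of each fibre, and that
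\[ 0*v=0,\qquad (dd')*v=d'*(d*v). \]
They also say that each map $D\to E_m$ is uniquely of the form $a+d*b$.

As $E$ and $M$ are microlinear, a map $D(k)\to E_m$ amounts to $k$ maps $D\to E_m$ which agree at $0$. Hence each map $D(k)\to E_m$ is uniquely of the form $a+\sum_i d_i*b_i$. By comparing on the axes we also obtain
\begin{equation}\label{sum}
(d_1+\dots+d_k)*v=d_1*v+\dots+d_k*v\qquad\mbox{for } d\in D(k).
\end{equation}

Fix a stage $(Z,W)$ and a point $m\in M(Z,W)$. The generators of $W$ have square zero, so they act by $*$ on the commutative monoid $E(Z,W)_m$. These operators commute and satisfy the defining relations of $W$. They therefore extend uniquely to a $W$-module structure.

We claim that every $d\in W$ with $d^2=0$ acts as $d*-$. Write $d=u_1+\dots+u_k$ as a sum of nonzero monomials, with repetitions allowed. None of them is $1$. Since $W$ is a free $\N$-module on its nonzero monomials, $d^2=0$ forces $u_iu_j=0$ for all $i,j$. Each $u_i$ acts as $u_i*-$ by the product rule above, so the claim follows from (\ref{sum}).

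Restriction along a map $(z,\alpha)$ of $\DD$ is additive, and it carries $x*v$ to $\alpha(x)*v'$, where $v'$ is the restriction of $v$. For a generator $x$ this is $\alpha(x)v'$, by the claim. So restriction respects the module structures, and we have an action of $R_0$. It is Euclidean by the second paragraph, and unique because each $W$ is generated by elements of square zero.
\end{proof}

Combining this with Lemma \ref{micro}(iii), Proposition \ref{yoneda}, Proposition \ref{classification} and Theorem \ref{euclid} answers the indexed question.

\begin{theorem}\label{indexed}
Let $\X$ be any small tangent category. Then $\Gamma\mapsto\Euc(\Gamma)$ is an indexed closed tensor differential storage category over $\cP$, with dependent sums and products. The embedding $y$ takes each differential bundle over $M$ to an object of $\Euc(yM)$, and preserves Whitney sums and $T$-pullbacks. Between two such objects:
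\begin{enumerate}[(i)]
\item the maps of $\Euc(yM)$ are exactly the linear bundle maps over $M$ in $\X$;
\item the coKleisli maps are exactly the maps over $M$ in $\X$, and the derivative of such a map $f$ is given by $T(f)$ on vertical vectors.
\end{enumerate}
\end{theorem}

A Cartesian differential category is a tangent category in which every object is a differential object and $T(f)=\langle \Df[f],\pi_1f\rangle$ \cite{CC14}. Taking $M=1$ thus gives a full, structure-preserving embedding in the coKleisli category of $\Euc(1)$, which is the theorem of \cite{GL}.

\begin{remark}\em
The model also differentiates maps between spaces which are not linear. For $f\colon M\to N$ in $\cE$, the map $T(f)$ is an element of $\Pi_M(TM\lol f^*TN)$. This is the type of a differential proposed in \cite{Koleilat}. Moreover, the equation
\[ \varphi(t(d))=\varphi(t(0))+d\,\partial_M(t) \]
defines a map $TM\to S(M)$, which is linear on each fibre by Lemma \ref{derivative}(ii). We obtain a linear map $\partial_M\colon\Sigma_MTM\to S(M)$, natural in $M$. For a differential object $A$ we have $\Sigma_ATA\cong A\ox S(A)$, and $\partial_A$ is the deriving transformation.
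\end{remark}

\section{Tangent storage categories}\label{tsc}

Theorem \ref{indexed} produces bundles such as $E\ox F$ and $S(E)$, but their total spaces need not be microlinear. When they are not, tangent vectors to them cannot be added, and we have left the world of tangent categories. The aim of this section is to stay inside it. The reason this can be done is that a connection trivializes a bundle along infinitesimal maps, and every construction which commutes with substitution inherits the trivialization.

\subsection{Tangent storage categories: the definition}

A {\bf system of bundles} in a tangent category is a class $\cB$ of differential bundles whose members have $T$-pullbacks along all maps, and which is closed under these pullbacks, finite Whitney sums, and $T$. Write $E_N$ for the pullback of $E$ along $N\to M$. A map defined on $E\x_MF$ is linear in $F$ when it is linear as a map of bundles over $E$.

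\begin{definition}\label{def-tsc}
A {\bf tangent storage category} is a tangent category with a system of bundles $\cB$ such that, for all $E,F\in\cB$ over $M$, there are members $S(E)$ and $E\ox F$ of $\cB$ over $M$ as follows. Here $N\to M$ is an arbitrary map and $G$ is an arbitrary member of $\cB$ over $N$.
\begin{enumerate}[{\bf [TS.1]}]
\item There is a map $\varphi\colon E\to S(E)$ over $M$, along which every map $E_N\to G$ over $N$ extends uniquely to a linear map $S(E)_N\to G$.
\item There is a bilinear map $\varphi_\ox\colon E\x_MF\to E\ox F$, along which every bilinear map $E_N\x_NF_N\to G$ extends uniquely to a linear map $(E\ox F)_N\to G$.
\end{enumerate}
It is {\bf closed} in case there is also a member $E\lol F$ of $\cB$ over $M$ such that:
\begin{enumerate}[{\bf [TS.3]}]
\item There is a bilinear evaluation $(E\lol F)\x_ME\to F$, from which every linear map $E_N\to F_N$ over $N$ is obtained by a unique map $N\to E\lol F$ over $M$.
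\end{enumerate}
All three properties are required to be persistent. That is, suppose $N$ is the total space of a member of $\cB$ over some $N_0\to M$, with $G$ pulled back from $N_0$. If the given map is linear in $N$, then so is the induced map.
\end{definition}

These are the notions of classification, tensor representation and closure from \cite{BCS15}, with the simple slices replaced by arbitrary changes of base.

\subsection{Connections}

We return to the topos $\cP$ of Section \ref{embedding}. A map $U\to\Gamma$ is {\bf \'etale} when $U^{D_W}\to U\x_\Gamma\Gamma^{D_W}$ is invertible for all $W$. A {\bf cover} in $\cP$ is a jointly epimorphic family of \'etale maps. Covers are stable under pullback and composition, so any two have a common refinement. If $\{U_i\to\Gamma\}$ is a cover then so is its pullback $\{U_i^D\to\Gamma^D\}$. The embedding $y$ preserves covers, as one sees by evaluating at each stage.

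\begin{definition}
A {\bf connection} on a Euclidean bundle $V$ over $\Gamma$ consists, for each $n$, of linear isomorphisms
\[ \tau_\gamma(x)\colon V_{\gamma(0)}\to V_{\gamma(x)}\qquad(\gamma\in\Gamma^{D(n)},\ x\in D(n)) \]
such that:
\begin{enumerate}[{\bf [C.1]}]
\item $\tau_\gamma(0)=1$;
\item $\tau_{d't}(d)=\tau_t(dd')$ for $t\in\Gamma^D$ and $d,d'\in D$, where $(d't)(d)=t(dd')$.
\end{enumerate}
We say that $V$ {\bf locally has a connection} when its pullback to each member of some cover has one.
\end{definition}

\begin{proposition}\label{closure}~
\begin{enumerate}[(i)]
\item The Euclidean bundles which locally have a connection include all those over $1$. They are closed under substitution, finite sums, $\ox$, $\lol$, $S$, and $T=(-)^D$.
\item If such a bundle $V$ has a microlinear base $M$, then its total space is microlinear.
\item If moreover $TM\to M$ locally has a connection, then so does $TV\to V$.
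\end{enumerate}
\end{proposition}

\begin{proof}
(i) Over $1$ take identity maps. A connection pulls back along $f$ by using $\tau$ on the composite of $\gamma$ with $f$.

A connection is a family of isomorphisms between two substitution instances of $V$, and {\bf [C.1]} and {\bf [C.2]} are equations between further substitution instances of these. By Proposition \ref{classification}(ii), sums, $\ox$, $\lol$ and $S$ commute with substitution. So they carry connections to connections, using $\tau^{-1}$ in the first argument of $\lol$. For the local statement, pass first to a common refinement of the covers.

The fibre of $TV\to T\Gamma$ at $t$ is the Euclidean module $\prod_{d\in D}V_{t(d)}$. Given $\gamma\colon D(n)\to\Gamma^D$, transport the $d$th factor along $x\mapsto\gamma(x)(d)$. This gives a connection on $TV$, and the local statement follows by using the cover $\{U_i^D\}$.

(ii) Consider one of the two basic kinds of Weil limit. Its vertex is some $W_n$; write $W^j$ for the algebras in its diagram. We must show that
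\[ V^{D(n)}\longrightarrow\lim_jV^{D_{W^j}} \]
is invertible. Since $M$ is microlinear, both sides lie over $M^{D(n)}$, and we may work over a given $\gamma\colon D(n)\to M$.

Invertibility is a local property. Locally $\gamma(0)$ lifts to a member of the cover, and then so does $\gamma$, as that member is \'etale. There $\tau$ identifies $\gamma^*V$ with $D(n)\x V_{\gamma(0)}$. Each $D_{W^j}$ maps to $M$ through $\gamma$, so the map on fibres becomes
\[ (V_{\gamma(0)})^{D(n)}\longrightarrow\lim_j\,(V_{\gamma(0)})^{D_{W^j}} . \]
This is invertible by Lemma \ref{micro}(ii).

(iii) The two tangent bundles are Euclidean by Proposition \ref{bundles}. Choose a cover of $M$ on which both $V$ and $TM$ have connections, and work over one member. Being \'etale, it has the same tangent spaces as $M$. For $v\in V_m$ define
\[ T_mM\x V_m\to T_vV,\qquad (t,b)\mapsto\big(d\mapsto\tau_t(d)(v+db)\big). \]
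This is bijective. Indeed, for a tangent vector $s$ at $v$ which lies over $t$, the map $d\mapsto\tau_t(d)^{-1}s(d)$ is uniquely of the form $v+db$. By {\bf [C.2]} the bijection commutes with multiplication by elements of $D$, so it is linear by Lemma \ref{derivative}(ii). Thus $TV\to V$ is locally isomorphic to the pullback of $TM\oplus V$, which has a connection.
\end{proof}

\subsection{Horizontal connections}

We must compare this notion with one that can be stated in $\X$. Following \cite{CC17}, a {\bf horizontal connection} on a differential bundle $q\colon E\to M$ is a section $H$ of
\[ \langle T(q),p\rangle\colon TE\to TM\x_ME \]
which is linear in $E$, as a map to $T(q)$, and linear in $TM$, as a map to $p_E$. The pullback is required to be a $T$-limit. The bundle {\bf locally has} a horizontal connection when its $T$-pullbacks to the members of some cover of $M$ have one.

A horizontal connection transports vectors out of a fibre, but it is not evident that the transport is invertible. To prove that it is, we need a description of the sections which vanish at a point. For a tangent vector $t$ of the base, write $0_t$ for the zero section along $t$.

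\begin{lemma}\label{vertical}
Let $V\to M$ be a Euclidean bundle with $V$ and $M$ microlinear, and suppose that tangent vectors to $M$ have negatives. Let $t\in M^D$.
\begin{enumerate}[(i)]
\item The map $a\mapsto\lambda(a)+0_t$, with the sum formed in $p_V$, is a bijection from $V_{t(0)}$ to the sections of $V$ along $t$ which vanish at $0$.
\item For any section $\sigma$ along $t$, this bijection takes $\sigma(0)$ to $d\mapsto d\,\sigma(d)$.
\item If $\sigma\colon D^n\to V$ satisfies $d_1\cdots d_n\,\sigma(d)=0$ for all $d\in D^n$, then $\sigma(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding $0_{-t}$ is a bijection from such sections to the tangent vectors at $0$ of the fibre $V_{t(0)}$. Each of these is $\lambda(a)$ for a unique $a$.

(ii) The map $(d_1,d_2)\mapsto d_1\sigma(d_2)$ on $D(2)$ restricts to $\lambda(\sigma(0))$ and $0_t$ on the axes, and to $d\,\sigma(d)$ on the diagonal.

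(iii) The case $n=1$ follows from (i) and (ii). In general, fix $d_1,\dots,d_{n-1}$ and apply that case to $d_n\mapsto d_1\cdots d_{n-1}\,\sigma(d)$. Then use induction.
\end{proof}

\begin{proposition}\label{horizontal}
Suppose that $\X$ has negatives. If $q\colon E\to M$ has a horizontal connection, then $V=yE$ has a connection.
\end{proposition}

\begin{proof}
We work in presheaves, and write $M$ for $yM$. First, the fibres of $V$ are groups. Indeed, the negative of the tangent vector $\lambda(v)$ is vertical, so it is $\lambda(v')$ for some $v'$, and then $v+v'=0$.

Let $\gamma\colon D(k)\to M$ have axes $t_1,\dots,t_k$, and let $v\in V_{\gamma(0)}$. The tangent vectors $H(t_i,v)$ are the axes of a unique map $D(k)\to V$, and this map lies over $\gamma$. Let $\tau_\gamma(x)v$ be its value at $x$. It is linear in $v$, as can be checked on the axes. Condition {\bf [C.1]} is clear, and {\bf [C.2]} is the linearity of $H$ in $TM$.

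It remains to prove that $\tau_\gamma(x)$ is bijective at each stage $(Z,W)$. We use induction on the number of factors of $W$. If $W=\N$ then $x=0$, and there is nothing to prove.

Let $W=A\ox W_n$, and let $x_1,\dots,x_n$ be the generators of the last factor. Consider any $m\in M(Z,W)$, with restriction $m_0\in M(Z,A)$. By (\ref{shift}), $m$ is a map $D(n)\to M$ at stage $(Z,A)$, and $V(Z,W)_m$ is the group of sections of $V$ along it. We claim that there is an exact sequence
\[ 0\longrightarrow\big(V(Z,A)_{m_0}\big)^n\stackrel{j}{\longrightarrow}V(Z,W)_m\longrightarrow V(Z,A)_{m_0}\longrightarrow0 . \]
Here the last map is restriction, and $j(a_1,\dots,a_n)=\sum_ix_i\tilde a_i$, where $\tilde a_i$ is any element restricting to $a_i$.

Restriction is surjective because $\tau$ provides lifts. By microlinearity, an element of its kernel amounts to $n$ sections, one along each axis of $m$, which vanish at $0$. By Lemma \ref{vertical}(i), these correspond to tuples $(a_1,\dots,a_n)$. On the $i$th axis $\sum_ix_i\tilde a_i$ is $d\mapsto d\,\tilde a_i(d)$, which corresponds to $a_i$ by Lemma \ref{vertical}(ii). So $j$ is well defined and is an isomorphism onto the kernel.

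The map $\tau_\gamma(x)$ is $W$-linear and commutes with restriction. It therefore gives a morphism from the sequence for $m=\gamma(0)$ to the sequence for $m=\gamma(x)$. The outer components are given by $\tau$ at stage $(Z,A)$, and are invertible by induction. By the five lemma the middle one is invertible too. Sheafifying gives the required connection in $\cP$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\X$ be a small tangent category with an \'etale coverage, possibly the trivial one. Let $y\colon\X\to\cE$ be the full embedding of Proposition \ref{yoneda}, and let $\cB$ be the class of differential bundles in $\cE$ which locally have a connection.
\begin{enumerate}[(i)]
\item $(\cE,\cB)$ is a closed tangent storage category, and $\cE$ is complete and Cartesian closed. Over each base, the linear maps of $\cB$ form a closed tensor differential storage category, and pullback preserves this structure.
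\item Every differential object of $\X$ is taken into $\cB$. If $\X$ has negatives, so is every differential bundle which locally has a horizontal connection.
\item Suppose that $\X$ has negatives and that all its tangent bundles locally have horizontal connections. Then $y$ factors through a full tangent subcategory $\cM$ of $\cE$ which, with the members of $\cB$ over its objects, is a closed tangent storage category. This system contains the tangent bundle of every object of $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{bundles}, Lemma \ref{micro}(iii) and Proposition \ref{closure}(ii), the members of $\cB$ are exactly the Euclidean bundles which have a microlinear base and locally have a connection. By Proposition \ref{closure}(i) they form a system of bundles, closed under $S$, $\ox$ and $\lol$. The tensor unit is $S(0)$, so it belongs to the system as well.

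Properties {\bf [TS.1]}--{\bf [TS.3]}, with persistence, hold for all Euclidean bundles and all changes of base in $\cP$, by Proposition \ref{classification} and the comments after it. In particular they hold in $(\cE,\cB)$. The members of $\cB$ over $M$ form a full subcategory of $\Euc(M)$ closed under all the operations, so Theorem \ref{euclid} applies to it. The properties of $\cE$ are in Lemma \ref{micro}(i).

(ii) The first claim is part of Proposition \ref{closure}(i). The second follows from Proposition \ref{horizontal}, since $y$ preserves covers and $T$-pullbacks.

(iii) Let $\cM$ consist of the objects whose tangent bundle is in $\cB$. It contains the image of $y$, by (ii). By Proposition \ref{closure}(iii) it contains the total space of every member of $\cB$ over an object of $\cM$. In particular it is closed under each $T_{W_n}$, and hence under each $T_W$, so it is a tangent subcategory. For the same reason it contains all the total spaces which occur in Definition \ref{def-tsc}. The universal properties are inherited from $\cE$.
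\end{proof}

\begin{remark}\em
In the situation of (iii), every object has cotangent bundles $TM\lol A$, with values in any differential object $A$, and tensor bundles of every type. Every $E\in\cB$ has a bundle of distributions $S(E)$. Its space of sections $\Pi_ME$ and its space of distributional sections $\Sigma_ME$ are differential objects. Since $y$ is full and faithful, all of these may be used to construct maps of $\X$ or to prove identities in $\X$. We do not claim that $y$ preserves a tensor product which $\X$ may already have: the new tensor is taken over $R$.
\end{remark}

\section{Obstructions to storage}\label{obstructions}

One might suspect that the connections in Theorem \ref{main} are needed only because of our choice of topos. We now show that no other construction can take in all bundles, even if fullness is given up.

An {\bf extension} of $\X$ is a faithful tangent functor $\X\to\Y$ which preserves finite $T$-limits. We suppress it from the notation. Any set of data in $\Y$ lies in a small full tangent subcategory. By Theorem \ref{indexed}, applied to that subcategory, we may calculate with such data as we do in $\cE$, treating differential bundles as Euclidean.

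\subsection{Bundles without storage}

\begin{theorem}\label{no-storage}
There is a small tangent category, with negatives and finite limits, which has three differential bundles $E,F,G$ with the following property. In no extension do they belong to a system of bundles satisfying {\bf [TS.1]}, or to one satisfying {\bf [TS.2]}.
\end{theorem}

\begin{proof}
Consider the topos of set-valued functors on finitely generated commutative rings with torsion-free additive group. As its rig take the ring $L(A)=A$. Here $Y^{D_W}(A)=Y(A\ox W)$, so $L$ and the module $L/2$, given by $A\mapsto A/2A$, are Euclidean. Let $\X$ be a small full subcategory of the microlinear objects which contains $L$ and $L/2$ and is closed under finite limits and $T$. It has negatives, induced by $d\mapsto-d$.

Let $M=L^2$, and let $N=L\to M$ be the diagonal. Define bundles $E$ and $F$ over $M$, and $G$ over $N$, by
\begin{align*}
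E&=\{(x,y;a,b)\in M\x L^2\mid xb=0,\ y(2a-b)=0\},\\
F&=M\x L/2,\\
G&=\{(x;g)\in N\x L/2\mid xg=0\}.
\end{align*}
Each is a trivial bundle or the kernel of a linear map between trivial bundles. So each is a differential bundle, by Lemma \ref{micro}.

Over the diagonal the equations of $E$ give $2xa=0$, and hence $xa=0$, as the rings are torsion-free. There is therefore a bilinear map
\[ \beta\colon E_N\x_NF_N\to G,\qquad \beta((a,b),f)=af . \]

Suppose that an extension has a system containing $E,F,G$ and satisfying {\bf [TS.2]}. Then we have a differential bundle $Q$ over $M$, a bilinear map $\psi\colon E\x_MF\to Q$, and a linear map $\bar\beta\colon Q_N\to G$ with $\psi_N\bar\beta=\beta$.

The same data exist under {\bf [TS.1]}. Take $Q=S(E\x_MF)$ and $\bar\beta=\beta^\sharp$, and let $\psi(v,f)$ be the coefficient of $dd'$ in $\varphi(dv,d'f)$. This is bilinear by Lemma \ref{derivative}(ii). Also $\bar\beta(\psi(v,f))=\beta(v,f)$, because $\beta(dv,d'f)=dd'\beta(v,f)$.

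In $\X$ the object $E\x_MF$ has two global tangent vectors, given by the points
\[ (\varepsilon,0;\,1,0;\,1)\qquad\mbox{and}\qquad(0,\varepsilon;\,1,2;\,1) \]
over $\Z[\varepsilon]$, where $\varepsilon^2=0$. Let $u_1$ and $u_2$ be their images under $T(\psi)$. These start at the same point of $Q$, since in the fibre over the origin
\[ \psi((1,2),1)=\psi((1,0),1)+\psi((0,1),1+1)=\psi((1,0),1). \]
So $u_1+u_2$ is defined. It lies over $(\varepsilon,\varepsilon)$, which is the image of the tangent vector $\varepsilon$ of $N$. It therefore gives a tangent vector of $Q_N$. Applying $T(\bar\beta)$, we obtain a tangent vector of $G$ which lies over $\varepsilon$ and starts at $\beta((1,0),1)=1$.

However, in $\X$ every tangent vector of $G$ over $\varepsilon$ starts at $0$, since $\varepsilon(g+\varepsilon g')=0$ forces $g=0$. This is an equation between two maps out of the pullback $1\x_{TN}TG$, so it holds in the extension too. Hence the extension identifies the points $0$ and $1$ of $L/2$, contrary to faithfulness.
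\end{proof}

\subsection{Bundles over varieties}

Let $k$ be an algebraically closed field of characteristic zero. Let $\X$ be a small category equivalent to the schemes of finite type over $k$, with the Zariski coverage. It is a tangent category with negatives, in which the $k$-points of $T_WM$ are the $(k\ox W)$-points of $M$, and all finite limits are $T$-limits. A coherent sheaf $P$ on $M$ determines a differential bundle $E=\mathrm{Spec}\,\mathrm{Sym}(P)$, and sections of $P$ give linear maps from $E$ to the affine line $\A$. The tangent bundle arises in this way from $\Omega_M$. See \cite{Garner,CL} for these facts.

\begin{theorem}\label{varieties}
For a coherent sheaf $P$ on a reduced scheme $M$ of finite type over $k$, with associated bundle $E$, the following are equivalent:
\begin{enumerate}[(i)]
\item $P$ is locally free;
\item $E$ locally has a horizontal connection;
\item $E$ and $\A$ belong to the system of a closed tangent storage category which extends $\X$;
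\item in some extension, $E$ and $\A$ belong to a system in which $E\lol(M\x\A)$ exists, in the sense of {\bf [TS.3]} with persistence.
\end{enumerate}
\end{theorem}

\begin{proof}
A trivial bundle has a horizontal connection, so (i) implies (ii). Theorem \ref{main} gives (iii) from (ii), and (iv) is a part of (iii).

Assume (iv), write $E^*$ for the hom bundle, and suppose that $P$ is not free at a closed point $m$. On a small enough affine neighbourhood $U$ of $m$, choose generators $e_1,\dots,e_r$ of $P$ which form a basis of the fibre at $m$, and a relation
\[ f_1e_1+\dots+f_re_r=0 \]
in which some $f_j$ has nonzero germ at $m$. All the $f_i$ vanish at $m$.

As $M$ is reduced, there is an irreducible curve through $m$ on which $f_j$ does not vanish identically. Normalizing and completing it gives an arc $\mathrm{Spec}\,k[[t]]\to U$, centred at $m$, along which $f_j\neq0$. Let $n\geq1$ be the least order of any $f_i$ along the arc. Substitute $t=x_1+\dots+x_n$ in $k\ox W_1^{\ox n}$, so that $t^n=n!\,x_1\cdots x_n$ and $t^{n+1}=0$. We obtain a point $\gamma$ of $T^nU$, lying over $m$, at which $f=(f_1,\dots,f_r)$ takes the value $x_1\cdots x_n\,c$ for some nonzero $c\in k^r$.

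This last point of $T^n\A^r$ is obtained from $c$ by applying $\lambda$ and then $n-1$ instances of $\ell$, which the extension preserves. So in the extension $\gamma$ is a map $D^n\to U$ with
\[ \gamma(0)=m,\qquad f(\gamma(d))=d_1\cdots d_n\,c . \]

By {\bf [TS.3]} and persistence, the bilinear map $(a,v)\mapsto\sum_ia_ie_i(v)$ gives a map $\Phi\colon U\x\A^r\to E^*$ over $M$, which is linear in $\A^r$. The maps $z\mapsto\Phi(z,f(z))$ and $z\mapsto\Phi(z,0)$ both represent the zero map, so they are equal. Hence
\[ d_1\cdots d_n\,\Phi(\gamma(d),c)=\Phi\big(\gamma(d),f(\gamma(d))\big)=0 . \]
Tangent vectors to $M$ still have negatives in the extension, so Lemma \ref{vertical}(iii) gives $\Phi(m,c)=0$.

Evaluating, we find that $\sum_ic_ie_i$ vanishes on the fibre $E_m$. But the $e_i$ are a basis of the fibre of $P$ at $m$ and $c\neq0$, so this sum takes the value $1$ at some $k$-point of $E_m$. The extension therefore identifies the points $0$ and $1$ of $\A$, contrary to faithfulness.
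\end{proof}

Taking $P=\Omega_M$, which is locally free exactly when $M$ is smooth, we obtain:

\begin{corollary}
A reduced scheme of finite type over $k$ has a cotangent bundle, in the sense of Theorem \ref{varieties}(iv), in some extension of $\X$ if and only if it is smooth.
\end{corollary}

\begin{remark}\em
By Theorem \ref{indexed}, the bundles of this section do have tensor products, duals and storage in $\Euc$. What fails is only that the results be differential bundles. The obstruction to {\bf [TS.3]} occurs over a field, whereas our obstruction to {\bf [TS.1]} and {\bf [TS.2]} uses $2$-torsion. We do not know whether there is one in a tangent category with rational scalars.
\end{remark}

\end{document}
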